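\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\zbar}{\bar z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp estimates for nonlinear Beltrami equations]
{Nonlinear Beltrami equations: sharp Schauder estimates, Jacobian bounds and higher integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

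\begin{document}

\begin{abstract}
We find the optimal modulus of continuity for the gradients of solutions to $f_{\zbar}=\cH(z,f_z)$, and we bound the Jacobians of homeomorphic solutions from both sides under the sharp Dini condition. If $\cH$ is $\alpha$-H\"older in $z$, the optimal exponent is $\min\{\alpha,\frac{3}{2K+1}\}$, with exactly one logarithm lost when the two numbers coincide. For autonomous equations we show that the second derivatives are integrable beyond Astala's exponent $\frac{2K}{K-1}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the regularity of $W^{1,2}_{\loc}$-solutions to the nonlinear Beltrami equation
\begin{equation}\label{eq}
f_{\zbar}(z)=\cH(z,f_z(z))\qquad\text{for a.e. } z\in\Omega\subset\C .
\end{equation}
The structure function $\cH(z,\xi)$ vanishes at $\xi=0$ and is $k$-Lipschitz in $\xi$, with $0<k<1$. Solutions are therefore $K$-quasiregular, $K=\frac{1+k}{1-k}$. For the role of \eqref{eq} in planar elliptic theory see \cite{AIM}.

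Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski \cite{ACFJK1} proved two theorems for structure functions that are H\"older continuous in $z$: solutions have H\"older continuous gradients, and homeomorphic solutions have positive Jacobians. They asked for the optimal H\"older exponent. We obtain the sharp form of both theorems, for a general modulus of continuity. Our assumption is that
\begin{equation}\label{H}
\begin{aligned}
&|\cH(z_1,\xi_1)-\cH(z_2,\xi_2)|\le\omega(|z_1-z_2|)\bigl(|\xi_1|+|\xi_2|\bigr)+k\,|\xi_1-\xi_2|,\\
&\cH(z,0)\equiv0,
\end{aligned}
\end{equation}
where $\omega$ is non-decreasing, $\omega(0)=0$, and
\begin{equation}\label{dini}
I(r):=\int_0^r\frac{\omega(s)}{s}\,ds<\infty .
\end{equation}
The setting of \cite{ACFJK1} is $\omega(s)=\mathbf H s^\alpha$. We begin with the Jacobian.

\begin{thm}\label{Jac}
Assume \eqref{H} and \eqref{dini}. Then every homeomorphic solution $f$ to \eqref{eq} is a $C^1$-diffeomorphism. If $\D(z_0,2R)\subset\Omega$, then
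$$
\frac1C\,e^{-CI(2R)}\le\frac{J(z_0,f)}{\fint_{\D(z_0,R)}J(z,f)}\le C\,e^{CI(2R)},\qquad C=C(K).
$$
\end{thm}

For H\"older moduli the positivity is \cite[Theorem 1.1]{ACFJK1}, where a lower bound is obtained by compactness. We keep from that paper the idea of finding an equation for the inverse map. Classical radial examples show that \eqref{dini} cannot be weakened, see Section~\ref{sharp}.

\medskip

We turn to the gradient. For $\omega(s)=\mathbf Hs^\alpha$, \cite[Theorem 1.2]{ACFJK1} gives $f\in C^{1,\beta}_{\loc}$ when $\beta\le\alpha$ and $\beta<\frac1K$. The threshold $\frac1K$ comes from the autonomous equation
\begin{equation}\label{auto}
F_{\zbar}=\cH(F_z),\qquad \cH \text{ is $k$-Lipschitz},\quad \cH(0)=0 .
\end{equation}
In \cite{ACFJK2} the same authors raised it to $\min\{\frac4{3K+1},\frac{K+1}{3K-1}\}$. They conjectured that the optimal exponent for \eqref{auto} is
$$
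\gamma:=\frac{3}{2K+1}=\frac{3(1-k)}{3+k},
$$
which is attained by their example $f_0(z)=z^2|z|^{\gamma-1}$. Huang and Zhu \cite{HZ} have recently proved this conjecture. As observed in \cite{ACFJK2}, such a result carries over to \eqref{eq} with an arbitrarily small loss. It gives $f\in C^{1,\beta}_{\loc}$ for $\beta\le\alpha$, $\beta<\gamma$, and leaves the optimal regularity undecided in the whole range $\alpha\ge\gamma$. The next theorem removes the loss.

\begin{thm}\label{schauder}
Assume \eqref{H} and \eqref{dini}, and let $f$ solve \eqref{eq}. Then $f\in C^1(\Omega,\C)$. If $\D(z_0,2R)\Subset\Omega$, $z,w\in\D(z_0,R/2)$ and $r=|z-w|$, then
\begin{equation}\label{main}
|Df(z)-Df(w)|\le M\left[\Bigl(\frac rR\Bigr)^{\gamma}+\int_0^r\frac{\omega(s)}{s}\,ds+r^\gamma\int_r^{2R}\frac{\omega(s)}{s^{1+\gamma}}\,ds\right],
\end{equation}
where $M=Ce^{CI(2R)}\bigl(\fint_{\D(z_0,2R)}|Df|^2\bigr)^{1/2}$ and $C=C(K)$.
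\end{thm}

This is the familiar Dini estimate of the linear theory (see, e.g., \cite{Wang}) with the exponent $1$ replaced by $\gamma$. For every $K>1$ and every concave $\omega$, each term in \eqref{main} is attained up to a constant. In the H\"older scale the result reads as follows.

\begin{cor}\label{holder}
Assume \eqref{H} with $\omega(s)=\mathbf Hs^\alpha$, $0<\alpha\le1$. Then the gradient of a solution to \eqref{eq} has locally the modulus of continuity
$$
Cr^\alpha\ \text{ if }\alpha<\gamma,\qquad Cr^\gamma\log\tfrac1r\ \text{ if }\alpha=\gamma,\qquad Cr^\gamma\ \text{ if }\alpha>\gamma .
$$
For no $K>1$ and no $\alpha$ can this modulus be improved, even for homeomorphic solutions.
\end{cor}

The difficulty at the endpoint is that the difference of two solutions to \eqref{auto} is merely quasiregular, so the linear superposition argument is not available. Iterating a decay estimate $C(\rho/R)^\gamma$ with $C>1$ loses part of the exponent. We construct instead a quantity that decays at the rate $\gamma$ with constant exactly $1$ and that is Lipschitz under $L^2$-perturbations of the gradient.

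\medskip

Our last result goes beyond the H\"older scale. The directional derivatives of a solution to \eqref{auto} are $K$-quasiregular, so Astala's theorem \cite{Ast} gives $F\in W^{2,p}_{\loc}$ for $p<\frac{2K}{K-1}$. Whether this range is optimal was asked in \cite{ACFJK2} and left open in \cite{HZ}. For the related class of quasiregular gradient mappings the H\"older exponent improves \cite{BK} while the Sobolev exponent does not \cite{AFS}. Here the Sobolev exponent improves as well.

\begin{thm}\label{sobolev}
There is an absolute constant $c_0>0$ such that, for every $K>1$, all solutions to \eqref{auto} belong to $W^{2,p}_{\loc}$ with
$$
p=\frac{2K+c_0}{K-1}.
$$
Moreover, if $\D(z_0,2R)\Subset\Omega$, then
$$
\Bigl(\fint_{\D(z_0,R)}|D^2F|^p\Bigr)^{1/p}\le\frac{C(K)}R\Bigl(\fint_{\D(z_0,2R)}|DF|^2\Bigr)^{1/2}.
$$
\end{thm}

The map $f_0$ is not in $W^{2,p}_{\loc}$ for $p=\frac{2K+1}{K-1}$. Thus the gain over Astala's exponent is of the exact order $\frac1{K-1}$, uniformly in $K$. We do not determine the best constant. In particular, it remains open whether every $p<\frac{2K+1}{K-1}$ is admissible. The proof of Theorem~\ref{sobolev} uses the integral inequality for the Burkholder function from the recent solution of Iwaniec's conjecture \cite{Beurling}.

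Theorem~\ref{schauder} and Corollary~\ref{holder} are proved in Section~\ref{secS}, Theorem~\ref{Jac} in Section~\ref{secJ}, and Theorem~\ref{sobolev} in Section~\ref{secW}.

\section{Schauder estimates}\label{secS}

\noindent We write $\D_r=\D(0,r)$ and $\|\varphi\|_r=(\fint_{\D_r}|\varphi|^2)^{1/2}$. Matrices carry the operator norm, so that $|Df|=|f_z|+|f_{\zbar}|$. Unless stated otherwise, $C$ depends only on $K$.

\subsection{The autonomous equation and a monotonicity formula}

Let $F$ solve \eqref{auto}. By \cite[Proposition 2.1]{ACFJK1} and \cite[Proposition 8]{ACFJK2}, $F\in W^{2,2}_{\loc}$, and almost everywhere the triple $D^2F=(a,b,c):=(F_{zz},F_{z\zbar},F_{\zbar\zbar})$ lies in the cone
$$
\cK=\bigl\{(a,b,c)\in\C^3:\ |b+\zeta c|\le k\,|a+\zeta b|\ \text{ whenever }|\zeta|=1\bigr\}.
$$
Suitable choices of $\zeta$ give $|b|+|c|\le k(|a|+|b|)$ and $|b|-|c|\le k\,\bigl||a|-|b|\bigr|$. The first inequality, and the sum of the two, show that on $\cK$
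\begin{equation}\label{cone}
(1-k)|b|+|c|\le k|a|,\qquad |b|\le k|a| .
\end{equation}
Put $g=F_z$ and $h=F_{\zbar}$. Following \cite{ACFJK2}, consider
$$
j=kJ(z,g)+J(z,h)=k|a|^2+(1-k)|b|^2-|c|^2 .
$$
Inserting $|c|\le k|a|-(1-k)|b|$ we get
\begin{equation}\label{j}
j\ge k(1-k)\bigl(|a|+|b|\bigr)^2\ge C^{-1}|D^2F|^2 .
\end{equation}
Let $g_n(r)$ and $h_n(r)$ be the Fourier coefficients of $g(re^{i\theta})$ and $h(re^{i\theta})$. They are locally absolutely continuous in $r>0$. Set
$$
\sigma=\frac1{1+k},\qquad\kappa=\frac{3\pi}{2}k\gamma\Bigl(\sigma-\frac13\Bigr)>0,\qquad
\Phi(r)=\int_{\D_r}j+\kappa\,|g_1(r)-h_3(r)|^2 .
$$

\begin{prop}\label{mono}
If $F$ solves \eqref{auto} in $\D_R$, then $r^{-2\gamma}\Phi(r)$ is non-decreasing on $(0,R)$.
\end{prop}

This gives a short proof of the theorem of Huang and Zhu. The Fourier analysis of $\int j$ comes from \cite{ACFJK2}, and a boundary flux for the resonant mode is used, in a different form, in \cite{HZ}.

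\begin{proof}
The mean of $\partial_\theta F=i(zg-\zbar h)$ over a circle is zero, and the coefficients of $e^{2i\theta}$ in $g_{\zbar}=h_z$ agree. With $v=g_1-h_3$, these two facts read
\begin{equation}\label{rel}
g_{-1}=h_1,\qquad rv'=g_1+3h_3 .
\end{equation}
Let $E(r)=\int_{\D_r}j$. For a.e. $r$, Green's formula gives
$$
E=\pi\sum_{n\in\mathbb Z}n\bigl(k|g_n|^2+|h_n|^2\bigr).
$$
We have $\partial_\theta g=i(za-\zbar b)$ and $\partial_\theta h=i(zb-\zbar c)$. Hence $r^2j\ge k(1-k)|\partial_\theta g|^2$ by \eqref{j}, and $|\partial_\theta h|\le k|\partial_\theta g|$ by the definition of $\cK$. Consequently
$$
r^2j\ge k(1-k)|\partial_\theta g|^2-\gamma\sigma\bigl(k^2|\partial_\theta g|^2-|\partial_\theta h|^2\bigr)
=\gamma\bigl(k\tau|\partial_\theta g|^2+\sigma|\partial_\theta h|^2\bigr),
$$
where $\tau=1+\frac k3-k\sigma$. Integrating in $\theta$,
$$
\frac{rE'-2\gamma E}{2\pi\gamma}\ge\sum_nk\,n(\tau n-1)|g_n|^2+\sum_nn(\sigma n-1)|h_n|^2 .
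$$
Since $\sigma,\tau\ge\frac12$, only the terms with $n=1$ can be negative. By \eqref{rel}, the terms with $g_{-1}$ and $h_1$ add up to $k(\tau+1-\sigma)|h_1|^2\ge0$. Keeping only the terms with $g_1$ and $h_3$, we obtain
\begin{equation}\label{E}
rE'-2\gamma E\ge2\pi\gamma\Bigl(\sigma-\frac13\Bigr)\bigl(9|h_3|^2-k^2|g_1|^2\bigr).
\end{equation}
Put $\ell=kg_1+3h_3$. By \eqref{rel},
$$
rv'-\gamma v=(1-\gamma)g_1+(3+\gamma)h_3=\frac{4\ell}{3+k}.
$$
Therefore
\begin{align*}
&9|h_3|^2-k^2|g_1|^2+\frac{3k}4\Bigl(r(|v|^2)'-2\gamma|v|^2\Bigr)\\
&\qquad=\Re\Bigl[\bar\ell\,\Bigl(3h_3-kg_1+\frac{6k}{3+k}(g_1-h_3)\Bigr)\Bigr]=\frac{3-k}{3+k}\,|\ell|^2\ge0 .
\end{align*}
Together with \eqref{E}, this says that $r\Phi'\ge2\gamma\Phi$ almost everywhere.
\end{proof}

To gain stability we average $\Phi$ in the radius. With $\chi(z)=(1-|z|^2/r^2)_+$, define $N_r(F)\ge0$ by
\begin{align*}
N_r(F)^2&=\int_0^1\Phi(rs)\,4s(1-s^2)\,ds=\int\chi^2j+T_r(F)^2,\\
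T_r(F)^2&=\kappa\int_0^1|g_1(rs)-h_3(rs)|^2\,4s(1-s^2)\,ds .
\end{align*}

\begin{lem}\label{N}
Let $F$ and $\tilde F$ solve \eqref{auto} in a neighbourhood of $\overline{\D_r}$. Then
\begin{enumerate}
\item $N_{r/2}(F)\le2^{-\gamma}N_r(F)$,
\item $\|DF-\fint_{\D_{r/2}}DF\|_{r/2}\le C\,N_r(F)$,
\item $|N_r(F)-N_r(\tilde F)|\le C\,\|DF-D\tilde F\|_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from Proposition~\ref{mono}. By \eqref{j},
\begin{equation}\label{coer}
\|\chi D^2F\|_{L^2}\le C\,N_r(F),
\end{equation}
so (2) follows from Poincar\'e's inequality.

For (3), let $d=\|DF-D\tilde F\|_r$, $\varphi=g-\tilde g$ and $\psi=g+\tilde g$. In terms of real components,
$$
2\bigl(J(z,g)-J(z,\tilde g)\bigr)\,dx\wedge dy=d\varphi^1\wedge d\psi^2+d\psi^1\wedge d\varphi^2 .
$$
We integrate by parts to remove the derivatives from $\varphi$, and then use \eqref{coer}:
$$
\Bigl|\int\chi^2\bigl(J(z,g)-J(z,\tilde g)\bigr)\Bigr|\le C\int\chi\,|\nabla\chi|\,|\varphi|\,|D\psi|\le Cd\,\bigl(N_r(F)+N_r(\tilde F)\bigr).
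$$
The same bound holds for $h$ and $\tilde h$. Finally, $T_r$ is a seminorm, $T_r(F-\tilde F)\le Cd$, and $T_r\le N_r$ on solutions. Altogether,
$$
|N_r(F)^2-N_r(\tilde F)^2|\le Cd\,\bigl(N_r(F)+N_r(\tilde F)\bigr),
$$
which is (3).
\end{proof}

\subsection{Comparison solutions}

The following construction is standard, cf. \cite[Section 2.2]{ACFJK1}. No boundary condition is needed for our purposes.

\begin{lem}\label{comp}
Let $\cH$ be as in \eqref{auto} and $f\in W^{1,2}(\D_r,\C)$. Then \eqref{auto} has a solution $F\in W^{1,2}(\D_r,\C)$ with
$$
\|DF-Df\|_r\le\frac2{1-k}\,\|f_{\zbar}-\cH(f_z)\|_r .
$$
\end{lem}

\begin{proof}
Extend functions in $L^2(\D_r)$ by zero, and let $\mathcal C$ and $\cS$ be the Cauchy and Beurling transforms. As $\cS$ is an isometry of $L^2(\C)$, the map $\Psi\mapsto\cH(f_z+\cS\Psi)-f_{\zbar}$ is a $k$-contraction of $L^2(\D_r)$. Its fixed point satisfies $(1-k)\|\Psi\|_r\le\|f_{\zbar}-\cH(f_z)\|_r$. Take $F=f+\mathcal C\Psi$.
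\end{proof}

\subsection{Freezing the coefficients}

We prove a pointwise estimate, which will also be applied to inverse maps. Let
$$
\Theta(r)=\Bigl(\frac rR\Bigr)^\gamma+\int_0^{2R}\min\Bigl\{1,\Bigl(\frac rs\Bigr)^\gamma\Bigr\}\frac{\omega(s)}s\,ds
$$
be the bracket in \eqref{main}. It is non-decreasing, $\Theta(2r)\le2\Theta(r)$, and $\Theta(r)\to0$ as $r\to0$.

\begin{prop}\label{point}
Let $\cH$ be as in \eqref{auto}, and let $\omega$ be non-decreasing and satisfy \eqref{dini}. Suppose that $f\in W^{1,2}(\D_R,\C)$ and
$$
|f_{\zbar}-\cH(f_z)|\le\omega(|z|)\,|f_z|\qquad\text{a.e. in }\D_R .
$$
Then there is a matrix $A$ such that, with $M=Ce^{CI(2R)}\|Df\|_R$,
$$
\|Df\|_r\le M\quad\text{and}\quad\|Df-A\|_r\le M\,\Theta(r),\qquad0<r\le R .
$$
\end{prop}

\begin{proof}
For $i\ge0$ let $r_i=2^{-i}R$ and
$$
m_i=\|Df\|_{r_i},\qquad A_i=\fint_{\D_{r_i}}Df,\qquad x_i=\|Df-A_i\|_{r_i},\qquad\eps_i=\omega(r_i)\,m_i .
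$$
Note that $\eps_{i+1}\le2\eps_i$. Lemma~\ref{comp} provides solutions $F_i$ to \eqref{auto} in $\D_{r_i}$ with $\|DF_i-Df\|_{r_i}\le C\eps_i$. Put $n_i=N_{r_{i+1}}(F_i)$. By Lemma~\ref{N} (3) and (1),
\begin{equation}\label{rec}
n_{i+1}\le N_{r_{i+2}}(F_i)+C\|DF_{i+1}-DF_i\|_{r_{i+2}}\le2^{-\gamma}n_i+C\eps_i .
\end{equation}
Lemma~\ref{N} (3) with $\tilde F=0$ gives $n_0\le C(m_0+\eps_0)$, and Lemma~\ref{N} (2) gives $x_{i+2}\le C(n_i+\eps_i)$. Also $x_0,x_1\le Cm_0$. Iterating \eqref{rec}, we find that
\begin{equation}\label{x}
x_i\le C\Bigl(2^{-i\gamma}m_0+\sum_{l<i}2^{-(i-l)\gamma}\eps_l\Bigr),\qquad i\ge0 .
\end{equation}
Since $|A_{i+1}-A_i|\le2x_i$, it follows that
$$
m_i\le|A_i|+x_i\le m_0+2\sum_{l\le i}x_l\le Cm_0+C\sum_{l<i}\omega(r_l)\,m_l .
$$
As $\sum_l\omega(r_l)\le I(2R)/\log2$, the discrete Gronwall inequality yields
$$
m_i\le M_0:=Ce^{CI(2R)}m_0 .
$$
Now $\eps_l\le M_0\,\omega(r_l)$, so by \eqref{x} the $x_i$ are summable and $A_i$ converges to a matrix $A$. Moreover,
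\begin{align*}
\|Df-A\|_{r_i}\le3\sum_{l\ge i}x_l
&\le CM_0\Bigl(2^{-i\gamma}+\sum_{l\ge0}\min\Bigl\{1,\Bigl(\frac{r_i}{r_l}\Bigr)^\gamma\Bigr\}\,\omega(r_l)\Bigr)\\
&\le CM_0\,\Theta(r_i).
\end{align*}
In the last step the $l$-th term is compared with the integral over $[r_l,2r_l]$. Passing to intermediate radii only changes the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schauder}]
For each $z\in\D(z_0,R/2)$ apply Proposition~\ref{point} in $\D(z,R)$, with the structure function $\cH(z,\cdot)$ and the modulus $2\omega$. We obtain matrices $A(z)$, and $A=Df$ at the Lebesgue points of $Df$. If $r=|z-w|$, then $\D(z,r)\cap\D(w,r)$ contains a disk of radius $r/2$. Averaging
$$
|A(z)-A(w)|\le|A(z)-Df|+|Df-A(w)|
$$
over this disk gives \eqref{main} for $A$. Hence $Df$ has a continuous representative, and $f\in C^1$.
\end{proof}

\subsection{Sharpness}\label{sharp}

The first term in \eqref{main} is attained by $f_0$. For the other two, let $\omega\not\equiv0$ be continuous, concave and non-decreasing with $\omega(0)=0$. We work in $\Omega=\D_{1/2}$, write $z=re^{i\theta}$, and let $\eps>0$ be small depending on $K$ and $\omega$. By concavity, the functions $\omega(r)e^{2i\theta}$ and $\omega(r)e^{3i\theta}$ have modulus of continuity at most $4\omega$.

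\begin{prop}\label{ex}
There are a structure function satisfying \eqref{H} and a homeomorphic $C^1$-solution $f$ to \eqref{eq} such that
$$
|Df(r)-Df(0)|\ge\frac\eps2\,u(r),\qquad u(r):=r^\gamma\int_r^1\frac{\omega(s)}{s^{1+\gamma}}\,ds,\qquad0<r<\tfrac12 .
$$
\end{prop}

\begin{proof}
The function $u$ is bounded, $u(0+)=0$, and $ru'=\gamma u-\omega$. Integrating over $[r,2r]$ only, we see that $u\ge\frac{1-2^{-\gamma}}\gamma\,\omega\ge\frac\omega2$ on $(0,\frac12)$. Let $f(z)=z+\eps\,r\,u(r)e^{2i\theta}$. Then
$$
f_z=1+\frac\eps2\bigl((3+\gamma)u-\omega\bigr)e^{i\theta},\qquad
f_{\zbar}=-\frac\eps2\bigl((1-\gamma)u+\omega\bigr)e^{3i\theta}.
$$
Here $(3+\gamma)u-\omega\ge u$, which gives the lower bound. For small $\eps$ we have $|f_z-1|+|f_{\zbar}|\le\frac14$, so $f$ is injective. Define
\begin{align*}
\cH_0(te^{i\phi})&=-\frac k3\min\bigl\{t,(\tfrac12-t)_+\bigr\}\,e^{3i\phi},\\
\cH(z,\xi)&=\cH_0(\xi-1)-\eps\,\frac{3+k}6\,\omega(r)e^{3i\theta}\min\{1,2|\xi|\}.
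\end{align*}
The radial and tangential derivatives of $\cH_0$ are orthogonal and have length at most $k$, so $\cH_0$ is $k$-Lipschitz. The $\xi$-derivatives of the two terms of $\cH$ vanish outside the disjoint disks $\D(1,\frac12)$ and $\D(0,\frac12)$, respectively. Hence \eqref{H} holds for small $\eps$. Since $\frac k3(3+\gamma)=1-\gamma$, we have $f_{\zbar}=\cH(z,f_z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{holder}]
Take $\omega(s)=\mathbf Hs^\alpha$ in Theorem~\ref{schauder} and Proposition~\ref{ex}. As $r\to0$, both $\Theta(r)$ and $u(r)$ are comparable to the stated modulus.
\end{proof}

The middle term in \eqref{main} is already needed for linear equations. The radial homeomorphism
$$
f(z)=z\exp\Bigl(-\eps\int_r^1\frac{\omega(s)}{s}\,ds\Bigr)\quad\text{solves}\quad
f_{\zbar}=\frac{\eps\omega(r)}{2+\eps\omega(r)}\,e^{2i\theta}f_z ,
$$
and this equation satisfies \eqref{H}. If \eqref{dini} holds, then $f_z(r)-f_z(0)\ge\eps e^{-\eps I(1)}I(r)$. If \eqref{dini} fails, then $J(0,f)=0$, and replacing $\eps$ by $-\eps$ gives a solution that is not Lipschitz at the origin.

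\section{Bounds for the Jacobian}\label{secJ}

\noindent We only need to invert the frozen equation. The argument for this is taken from \cite[Lemma 3.1]{ACFJK1}.

\begin{lem}\label{inv}
Assume \eqref{H}, and let $f$ be a homeomorphic solution to \eqref{eq} with $f(0)=0$. Then there is a $\frac{K^3-1}{K^3+1}$-Lipschitz function $\cH^*$ with $\cH^*(0)=0$ such that $\varphi=f^{-1}$ satisfies
$$
|\varphi_{\bar w}-\cH^*(\varphi_w)|\le\frac4{1-k}\,\omega(|\varphi(w)|)\,|\varphi_w|\qquad\text{a.e.}
$$
\end{lem}

\begin{proof}
For $\xi\ne0$ consider the linear maps $A_\xi z=\xi z+\cH(0,\xi)\zbar$. These maps and their non-zero differences are $K$-quasiconformal. Hence
$$
A_\xi^{-1}-A_\eta^{-1}=A_\xi^{-1}(A_\eta-A_\xi)A_\eta^{-1}
$$
is $K^3$-quasiconformal for $\xi\ne\eta$. Thus on the set $\{A_\xi^{-1}\}\cup\{0\}$ the coefficient of $\bar w$ is a $\frac{K^3-1}{K^3+1}$-Lipschitz function of the coefficient of $w$. Extend this function to $\cH^*:\C\to\C$ by Kirszbraun's theorem.

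For a.e. $w=f(z)$ we have $\xi:=f_z(z)\ne0$ and $D\varphi(w)=Df(z)^{-1}$. Moreover, $|Df(z)-A_\xi|\le2\omega(|z|)|\xi|$ and $|A_\xi^{-1}|\le\frac1{(1-k)|\xi|}$. Therefore
$$
|\varphi_{\bar w}-\cH^*(\varphi_w)|\le|D\varphi-A_\xi^{-1}|\le|A_\xi^{-1}|\,|Df-A_\xi|\,|D\varphi|\le\frac{2\omega(|z|)}{1-k}\,|D\varphi| ,
$$
and $|D\varphi|\le2|\varphi_w|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Jac}]
We may assume that $z_0=f(z_0)=0$. By Theorem~\ref{schauder}, $f\in C^1$. The upper bound follows from Proposition~\ref{point}, because $J(z,f)\le|Df|^2\le KJ(z,f)$.

For the lower bound let $\rho=\min_{|z|=R}|f(z)|$. Since $f$ is $K$-quasiconformal in $\D_{2R}$, local quasisymmetry \cite[Section 3.6]{AIM} gives
\begin{equation}\label{qs}
\D_\rho\subset f(\D_R)\subset\D_{C\rho}.
\end{equation}
The inverse $\varphi$ maps $\D_\rho$ into $\D_R$. Hence $\|D\varphi\|_\rho^2\le KR^2/\rho^2$, and the quasiconformal Schwarz lemma \cite{LV} gives $|\varphi(w)|\le4R(|w|/\rho)^{1/K}$. By Lemma~\ref{inv}, $\varphi$ satisfies the hypothesis of Proposition~\ref{point} in $\D_\rho$, with $K^3$ in place of $K$ and with the modulus
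$$
\omega^*(t)=\frac4{1-k}\,\omega\bigl(R\min\{1,4(t/\rho)^{1/K}\}\bigr).
$$
A change of variables shows that
$$
\int_0^{2\rho}\frac{\omega^*(t)}{t}\,dt\le C\bigl(I(R)+\omega(R)\bigr)\le CI(2R).
$$
Thus, for $0<t\le\rho$,
$$
|\varphi(\D_t)|\le\pi t^2\,\|D\varphi\|_t^2\le\pi t^2\,Ce^{CI(2R)}R^2/\rho^2 .
$$
On the other hand, $\pi t^2\le|\varphi(\D_t)|\sup_{\varphi(\D_t)}J(z,f)$. Letting $t\to0$ and using \eqref{qs},
$$
J(0,f)\ge\frac1C\,e^{-CI(2R)}\frac{\rho^2}{R^2}\ge\frac1C\,e^{-CI(2R)}\fint_{\D_R}J(z,f).\qedhere
$$
\end{proof}

\section{Integrability of the second derivatives}\label{secW}

\noindent For $p>2$ let
$$
B_p(x,y)=\bigl(|x|-(p-1)|y|\bigr)\bigl(|x|+|y|\bigr)^{p-1},\qquad x,y\in\C,
$$
be the Burkholder function. For a $K$-quasiregular map $w$, the sign of $B_p(w_z,w_{\zbar})$ is controlled only up to $p=\frac{2K}{K-1}$. We shall average $B_p$ over a circle of combinations of $F_z$ and $F_{\zbar}$, each with its own conformal structure. The average turns out to be positive on $\cK$ for a larger $p$.

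\subsection{The Burkholder inequality}

The following inequality is due to Agazzi et al.\ \cite{Beurling}; see \cite{Guerra} for symmetric matrices. To keep the paper self-contained we include a proof by an obstacle decomposition of the kind used by Ouyang, Spector and Stockdale \cite{OSS}. No novelty is claimed for it.

\begin{thm}\label{burk}
If $p>2$ and $w\in C^1_c(\C,\C)$, then $\int B_p(w_z,w_{\zbar})\le0$.
\end{thm}

\begin{proof}
Regard $w$ as a function on a large flat torus and fix $\lambda>0$. Since $w_z$ has mean zero, the convex functional
$$
\int\tfrac12|\nabla u|^2+\lambda|u|-\Re(\bar u\,w_z)
$$
is coercive on the complex-valued $W^{1,2}$-functions. A minimiser $u$ satisfies $w_z+\Delta u=\beta$, where $|\beta|\le\lambda$, and $\beta=\lambda u/|u|$ on $E=\{u\ne0\}$. In particular $u\in W^{2,2}$, and $D^2u=0$ a.e. outside $E$.

The map $\tilde w=w+4u_{\zbar}$ has $\tilde w_z=\beta$, and $D\tilde w=Dw$ a.e. outside $E$. Both Jacobians integrate to zero over the torus, so
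$$
\int_EJ(z,w)=\int_EJ(z,\tilde w)\le\lambda^2|E| .
$$
Integration by parts gives $\Re\int\Delta u\,\bar u\,(|u|^2+\eps^2)^{-1/2}\le0$. Letting $\eps\to0$ we get
$$
\int_E|w_z|\ge\Re\int_E(\beta-\Delta u)\frac{\bar u}{|u|}\ge\lambda|E| .
$$
Hence $q_\lambda:=|w_{\zbar}|^2-(|w_z|-\lambda)^2=2\lambda|w_z|-\lambda^2-J(z,w)$ satisfies $\int_Eq_\lambda\ge0$.

Now $q_\lambda\le0$ on $\{|Dw|\le\lambda\}$. Also $q_\lambda\ge0$ a.e. on $\{|Dw|>\lambda\}\setminus E$, because $|w_z|\le\lambda$ there. Thus $\int_{\{|Dw|>\lambda\}}q_\lambda\ge0$. Multiply by $\lambda^{p-3}$, integrate in $\lambda$, and use
$$
\int_0^{|Dw|}\lambda^{p-3}q_\lambda\,d\lambda=-\frac{2\,B_p(w_z,w_{\zbar})}{p(p-1)(p-2)}.\qedhere
$$
\end{proof}

For $|\mu|<1$, the change of variable $z\mapsto z+\mu\zbar$ turns Theorem~\ref{burk} into
\begin{equation}\label{burkmu}
\int B_p\bigl(w_z-\bar\mu w_{\zbar},\,w_{\zbar}-\mu w_z\bigr)\le0 .
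\end{equation}

\subsection{An averaged Burkholder function}

Let $0<\rho\le\frac1{100}$, and put $c_0=\rho^2$ and $p=\frac{2K+c_0}{K-1}$. Then
\begin{equation}\label{pk}
(p-1)k=1+\frac{\rho^2}2(1-k),\qquad1\le pk\le2 .
\end{equation}
For $(a,b,c)\in\C^3$ and $|\zeta|=1$ write
$$
x=a+\tfrac12\bar\zeta b,\qquad y=b+\tfrac12\bar\zeta c,\qquad\mu=\rho k\zeta,
$$
and define
$$
U(a,b,c)=\fint_{|\zeta|=1}B_p(x-\bar\mu y,\,y-\mu x)\,|d\zeta| .
$$
Applying \eqref{burkmu} to $w=G_z+\frac12\bar\zeta G_{\zbar}$ and averaging over $\zeta$, we get
\begin{equation}\label{U}
\int U(D^2G)\le0\qquad\text{for all }G\in C^2_c(\C,\C).
\end{equation}

\begin{lem}\label{pos}
If $\rho$ is a sufficiently small absolute constant, then $U>0$ on $\cK\setminus\{0\}$ for every $0<k<1$.
\end{lem}

\begin{proof}
In this proof all constants, including the implicit ones, are absolute. By \eqref{cone} and homogeneity we may assume that $a=1$. Then $t:=k-|b|\ge0$. The function $s\mapsto\frac{b+sc}{1+sb}$ is holomorphic on the closed unit disk and bounded there by $k$. Its values at $0$ and at $\bar\zeta/2$ are $b$ and $m:=y/x$. By the Schwarz--Pick lemma,
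\begin{equation}\label{pick}
|m-b|\le2t,\qquad k-|m|\ge t/3 .
\end{equation}
Put
$$
d=\Bigl|\frac{m-\mu}{1-\bar\mu m}\Bigr|,\qquad W=|x|^p\,|1-\bar\mu m|^p\,(1+d)^{p-1}>0 .
$$
The integrand in $U$ equals $W\cdot(1-(p-1)d)$, and by \eqref{pk}
\begin{equation}\label{sign}
1-(p-1)d=(p-1)(k-d)-\frac{\rho^2}2(1-k).
\end{equation}

\smallskip
\noindent\emph{Case 1: $t\ge12\rho k(1-k)$.} From $d\le\frac{|m|+|\mu|}{1+|m||\mu|}$ we get
$$
d-|m|\le|\mu|(1-|m|^2)\le2\rho k\bigl((1-k)+(k-|m|)\bigr).
$$
By \eqref{pick}, $k-d\ge\frac t4-2\rho k(1-k)\ge\rho k(1-k)$. Hence \eqref{sign} is positive for every $\zeta$.

\smallskip
\noindent\emph{Case 2: $t<12\rho k(1-k)$.} Write $\bar\zeta b=|b|e^{i\theta}$. By \eqref{pick}, $|b|,|m|\ge k/2$ and
$$
\bar\zeta m=k\bigl(e^{i\theta}+O(\rho)\bigr),\qquad1-|m|^2=(1-k^2)\bigl(1+O(\rho)\bigr).
$$
The identity $1-d^2=(1-|m|^2)(1-|\mu|^2)\,|1-\bar\mu m|^{-2}$ now gives
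\begin{align*}
|m|^2-d^2&=(1-|m|^2)\bigl(2\Re(\bar\mu m)+O(\rho^2k^2)\bigr)\\
&=2\rho k^2(1-k^2)\bigl(\cos\theta+O(\rho)\bigr).
\end{align*}
In particular $d=k(1+O(\rho))$. Dividing by $|m|+d=2k(1+O(\rho))$,
$$
k-d\ge|m|-d=\rho k(1-k^2)\bigl(\cos\theta+O(\rho)\bigr).
$$
By \eqref{sign} and \eqref{pk}, therefore,
$$
1-(p-1)d\ge P\,(\cos\theta-C\rho),\qquad P:=(p-1)k\,\rho\,(1-k^2)>0 .
$$
Since $pk\le2$, we also have
$$
W=(1+k)^{p-1}\,V(\theta)\bigl(1+O(\rho)\bigr),\qquad V(\theta):=\bigl|1+\tfrac12|b|e^{i\theta}\bigr|^p\le e .
$$
As a function of $\cos\theta$, $V$ has derivative at least
$$
\frac{p|b|}2\Bigl(1-\frac{|b|}2\Bigr)^{p-2}\ge\frac1{4e^2}.
$$
Hence $\fint V\cos\theta\,d\theta\ge\frac1{8e^2}$, and
$$
U\ge P\,(1+k)^{p-1}\Bigl(\frac1{8e^2}-C\rho\Bigr).
$$
This is positive when $\rho$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobolev}]
Fix $\rho$ as in Lemma~\ref{pos}. The function $U$ is continuous and $p$-homogeneous, and $\cK$ is a closed cone. By compactness of the unit sphere, there are $\delta>0$ and $C$, depending only on $K$, such that
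$$
\delta|T|^p\le U(T)+C\dist(T,\cK)^p,\qquad T\in\C^3 .
$$
With \eqref{U} this gives
\begin{equation}\label{rigid}
\|D^2G\|_{L^p}\le C\,\|\dist(D^2G,\cK)\|_{L^p},\qquad G\in C^2_c(\C,\C).
\end{equation}

Let $z_0=0$. By mollification, choose smooth $k$-Lipschitz functions $\cH_\nu$ with $\cH_\nu(0)=0$ that converge uniformly to $\cH$. Lemma~\ref{comp} gives solutions $F_\nu$ to the corresponding autonomous equations in $\D_{2R}$, with $DF_\nu\to DF$ in $L^2(\D_{2R})$. We normalise $F_\nu(0)=0$.

By Theorem~\ref{schauder}, $DF_\nu$ is locally H\"older continuous. Each partial derivative $w\in W^{1,2}_{\loc}$ of $F_\nu$ solves the $\R$-linear equation
$$
w_{\zbar}=D\cH_\nu(\partial_zF_\nu(z))\,w_z ,
$$
which locally satisfies \eqref{H} with a H\"older modulus. A second application of Theorem~\ref{schauder} shows that $F_\nu\in C^2$.

Take a standard cut-off $\eta\in C^\infty_c(\D_{3R/2})$ with $\eta=1$ on $\D_R$, and apply \eqref{rigid} to $G=\eta F_\nu$. Since $\eta D^2F_\nu\in\cK$,
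$$
\Bigl(\fint_{\D_R}|D^2F_\nu|^p\Bigr)^{1/p}\le\frac CR\sup_{\D_{3R/2}}|DF_\nu|\le\frac CR\,\|DF_\nu\|_{2R}.
$$
The last step is Proposition~\ref{point} with $\omega=0$, applied in disks of radius $R/2$. The theorem follows by letting $\nu\to\infty$.
\end{proof}

\begin{rem}
For small $k$ a linear argument gives an explicit range. The operator
$$
\cS_\mu=(\cS-\bar\mu)(1-\mu\cS)^{-1}=-\bar\mu+(1-|\mu|^2)\sum_{n\ge0}\mu^n\cS^{n+1}
$$
is conjugate to $\cS$ under $z\mapsto z+\mu\zbar$. By \cite{Beurling} it has norm $p-1$ on $L^p$, $p>2$. If $(a,b,c)=D^2G$ with $G\in C^2_c(\C,\C)$, then $a=\cS b=\cS^2c$, and so
$$
\fint_{|\zeta|=1}\cS_{\zeta/3}\bigl((1-k)b+\bar\zeta c\bigr)\,|d\zeta|=\frac89\Bigl(\frac43-k\Bigr)a .
$$
In view of \eqref{cone}, the estimate \eqref{rigid}, and with it the $W^{2,p}_{\loc}$-regularity, holds for $2<p<\frac19+\frac{32}{27k}$. In particular, any $c_0<\frac{10}{27}$ is admissible when $K$ is close enough to $1$.
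\end{rem}

\end{document}
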